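# Proof schemes for second-order arithmetic compute every partial computable function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scheme-calculus of Dowek and Jiang represents natural deduction proofs without naming hypotheses. Their expressivity theorem says that its instance for second-order arithmetic HA₂ expresses every provably total function, and they ask whether it expresses more. We show that, with their evaluation procedure, it expresses exactly the partial computable functions. The same program works under all four of their name-free substitution strategies. If the result must be independent of all nondeterministic choices, exactly the provably total functions are expressible. We also refute their strong normalization conjecture, already for simple types. Their weak normalization theorem turns out to be false as stated, and we prove a corrected version that reaches full normal forms.

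## 1. Introduction

In the scheme-calculus [DJ], each proposition $A$ has a single hypothesis variable $\langle A\rangle$. An occurrence may have several possible binders, so reduction is nondeterministic.

**Previous results.** Statman and Leivant showed that reduction with unnamed hypotheses is not strongly normalizing (see [L] and [DJ, §2.3]). The best expressivity result I know of is [DJ, Theorem 6.1]: every function provably total in HA₂ is computed by a scheme. The output is extracted by *weak minimal reduction*, which is claimed to terminate on all well-typed schemes [DJ, Theorem 5.1 and Proposition 5.4]. That paper leaves three questions open, and I know of no later progress on them.

1. Are the expressible functions exactly the provably total ones (§6)?
2. Is minimal reduction strongly normalizing, as conjectured in §5?
3. Is reduction with reference to the furthest binder strongly normalizing (§2.4)?

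**New results.** Theorem A removes the hypothesis "provably total" from the expressivity theorem, which is the largest possible improvement. It answers Question 1 negatively for the evaluation procedure of [DJ]. The question can also be read as requiring a unique result under nondeterministic reduction, and Theorem B answers that version positively. Theorem C answers Questions 2 and 3 negatively and gives an explicit counterexample to the normalization theorem of [DJ]. Theorem D replaces that theorem.

**Sources of ideas.** Instantiating a quantifier can make two hypotheses equal, and so change which binder an occurrence refers to. This instability is known in work on implicit parameters [SOWM]. We use it to obtain a type-equality test. Girard [G] and Harper and Mitchell [HM] showed that *adding* such a test to System F destroys normalization. Our self-application follows theirs, but here the test is already definable. The upper bound in Theorem B uses the usual realizability method [GLT, K].

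## 2. Definitions and statements

### 2.1 Schemes

We recall the calculus of [DJ]. Propositions are built from the atoms of a many-sorted first-order language using $\Rightarrow$ and $\forall$. A theory is a congruence $\equiv$ on terms and propositions. It is assumed *non-confusing*: congruent non-atomic propositions have the same main connective and congruent components. Schemes are

$$t ::= \langle A\rangle \mid \lambda_A t\mid t\,t\mid \Lambda x\,t\mid t\,a,$$

where $a$ is a term. A context $\Gamma$ is a finite set of propositions. The typing rules are:

- $\Gamma\vdash\langle A\rangle:A$ if $A\in\Gamma$.
- If $\Gamma\cup\{A\}\vdash t:B$, then $\Gamma\vdash\lambda_At:A\Rightarrow B$.
- If $\Gamma\vdash t:A\Rightarrow B$ and $\Gamma\vdash u:A$, then $\Gamma\vdash t\,u:B$.
- If $\Gamma\vdash t:A$ and $x$ is not free in $\Gamma$, then $\Gamma\vdash\Lambda x\,t:\forall x\,A$.
- If $\Gamma\vdash t:\forall x\,A$, then $\Gamma\vdash t\,a:[a/x]A$.
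- If $\Gamma\vdash t:A$ and $A\equiv B$, then $\Gamma\vdash t:B$.

Bound *term* variables are always renamed to be distinct and fresh. Equality of propositions means syntactic equality up to this renaming, not congruence. A scheme is *closed* if it is typed in the empty context and has no free term variable.

There are two kinds of redex. The redex $(\Lambda x\,v)\,a$ contracts to $[a/x]v$.

For a redex $(\lambda_Av)\,u$, let $\Gamma$ be its context, including the types of all $\lambda$'s above it. Call an occurrence of $\langle A\rangle$ in $v$ *ambiguous* if $A\in\Gamma$ or if it lies under a $\lambda_A$ of $v$. The redex contracts to $v$ with $u$ substituted for all unambiguous occurrences of $\langle A\rangle$ and for any chosen set of ambiguous ones. Hypotheses of $u$ may be captured.

Reduction preserves types [DJ, Theorem 4.1]. A step is *forced* if it is a $\Lambda$-step or involves no ambiguous occurrence.

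A *policy* is any function that chooses, from $(\Gamma,A,v)$, which ambiguous occurrences to replace. The four name-free strategies of [DJ, §2.4] are policies:

| Policy | Ambiguous occurrences replaced |
|---|---|
| minimal | none |
| maximal | all |
| closest binder | those not under a $\lambda_A$ of $v$ |
| furthest binder | all if $A\notin\Gamma$, otherwise none |

A *head step*, written $\twoheadrightarrow$, contracts the redex $r$ in $r\,\xi_1\cdots\xi_n$, where the $\xi_i$ are terms or schemes. A head step remains a head step when arguments are appended. The weak minimal reduction of [DJ] is head reduction under the minimal policy.

### 2.2 The theory HA₂

There is a sort $\iota$ of numbers, with symbols $0,S,\mathit{Pred}$, and a sort $\kappa_n$ of $n$-ary classes for each $n\ge0$, with membership predicate $\epsilon_n$. We write $n$ for $S^n(0)$ and abbreviate

$$\bar c=\epsilon_0(c),\qquad I(c)=\bar c\Rightarrow\bar c,\qquad \mathrm{id}_c=\lambda_{\bar c}\langle\bar c\rangle,\qquad \top=\forall c\,I(c),$$

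$$A\wedge B=\forall c\,((A\Rightarrow B\Rightarrow\bar c)\Rightarrow\bar c),\qquad \exists y\,B=\forall c\,(\forall y\,(B\Rightarrow\bar c)\Rightarrow\bar c),$$

$$\mathrm{St}(d)=\forall y\,(N(y)\Rightarrow y\,\epsilon_1 d\Rightarrow S(y)\,\epsilon_1 d).$$

The congruence is generated by

$$N(x)\equiv\forall d\,(0\,\epsilon_1d\Rightarrow \mathrm{St}(d)\Rightarrow x\,\epsilon_1d),\qquad (x=y)\equiv\forall d\,(x\,\epsilon_1d\Rightarrow y\,\epsilon_1d),$$

$$\mathit{Null}(0)\equiv\top,\quad \mathit{Null}(Sx)\equiv\forall c\,\bar c,\quad \mathit{Pred}(0)\equiv0,\quad \mathit{Pred}(Sx)\equiv x,$$

and the rules $\vec x\,\epsilon_n\, f_{\vec x,\vec y,B}(\vec y)\equiv B$. There is a *comprehension symbol* $f_{\vec x,\vec y,B}$ for each $B$ that contains no such symbol and has its free variables among $\vec x,\vec y$.

Unfolding an atom $\vec a\,\epsilon_n f(\vec b)$ leaves only variables and members of $\vec b$ as class arguments. By induction on class terms, every proposition is therefore congruent to one without comprehension symbols and without new free variables. Hence:

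**(Comp)** For every proposition $B$ there are class terms $C_0,C_1$, with free variables among those of $B$, such that $\bar C_0\equiv B$ and $a\,\epsilon_1C_1\equiv B$ for all $a$.

The numerals $\rho_n:N(n)$ used in [DJ], due to Parigot, are

$$\rho_0=\Lambda d\,\lambda_{0\epsilon_1d}\,\lambda_{\mathrm{St}(d)}\langle0\,\epsilon_1d\rangle,\qquad \rho_{n+1}=\mathrm{succ}(n,\rho_n),$$

$$\mathrm{succ}(a,r)=\Lambda d\,\lambda_{0\epsilon_1d}\,\lambda_{\mathrm{St}(d)}\big(\langle \mathrm{St}(d)\rangle\,a\,r\,(r\,d\,\langle0\,\epsilon_1d\rangle\,\langle \mathrm{St}(d)\rangle)\big).$$

Write $\forall^Nx\,B$ for $\forall x\,(N(x)\Rightarrow B)$, and $[n]$ for the two successive arguments $n\ \rho_n$.

A *program* is a closed scheme $t$ with a closed type of the form

$$\forall^Nx_1\cdots\forall^Nx_k\ \exists y\,(N(y)\wedge A(\vec x,y)).\tag{1}$$

We extract outputs as in [DJ, Proposition 6.2]. Given $\vec p\in\mathbb N^k$, take a fresh variable $c_0$ of sort $\kappa_0$ and put

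$$G=\forall y\,((N(y)\wedge A(\vec p,y))\Rightarrow\bar c_0),\qquad \mathrm{run}(t,\vec p)=t\,[p_1]\cdots[p_k]\,c_0\,\langle G\rangle .$$

This scheme is reduced in the context $\{G\}$. A reduction *has result $q$* if it ends in $\langle G\rangle\,a\,u$ with $a\equiv q$.

A function $f$ is *provably total* if (1) is provable for some $A$ such that $A(\vec p,q)$ is provable exactly when $q=f(\vec p)$. We use two standard facts [F; GLT, Chapter 15].

- The provably total functions form a proper subclass of the total computable functions.
- If classical second-order arithmetic $Z_2$ proves that an algorithm halts on all inputs, then the function it computes is provably total.

### 2.3 The theorems

**Theorem A.** For every partial computable $f:\mathbb N^k\rightharpoonup\mathbb N$ there is a program $t$ with the following property. Under every policy, the head reduction of $\mathrm{run}(t,\vec p)$ has result $f(\vec p)$ if this value is defined, and is infinite otherwise.

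Conversely, head reduction under a computable policy is effective. So each such policy, and in particular weak minimal reduction, computes exactly the partial computable functions.

**Theorem B.** For a total function $f:\mathbb N^k\to\mathbb N$, the following are equivalent.

- (a) $f$ is provably total in HA₂.
- (b) For some program $t$ and all $\vec p$, the only result of $\mathrm{run}(t,\vec p)$ under unrestricted reduction is $f(\vec p)$.
- (c) For some program $t$ and all $\vec p$, every maximal head reduction of $\mathrm{run}(t,\vec p)$, with arbitrary choices, is finite and has result $f(\vec p)$.

When (a) holds, one program satisfies both (b) and (c), and all head steps of its runs are forced.

The uniqueness argument in (a)⇒(b) is that of [DJ].

**Theorem C.**

1. Some closed simply typed scheme has a reduction cycle under both the minimal and the furthest-binder policy.
2. Some closed scheme of HA₂ has no normal form under the minimal policy. Each of its reducts contains exactly one redex, which is at the head.

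Call $A$ and $B$ *apart* if $\theta A\ne\theta B$ for every substitution $\theta$ of terms for their free variables. Call a scheme *$\Gamma$-separated* if every occurrence of $\langle A\rangle$ with $A\notin\Gamma$ lies under a $\lambda_A$ such that every $\lambda$ strictly between the two has a type apart from $A$.

**Theorem D.** Consider a theory whose ordinary proof terms, with named hypotheses, are strongly normalizing.

1. On every $\Gamma$-separated scheme well typed in $\Gamma$, leftmost-outermost minimal reduction reaches a scheme with no redex.
2. Every provable sequent $\Gamma\vdash B$ has a $\Gamma$-separated proof.

Distinct simple types are apart, so part 1 applies to *all* simply typed schemes. The hypothesis of Theorem D holds for every theory with a pre-model, that is, a model valued in reducibility candidates [DW]. HA₂ has one, obtained by carrying out the model construction in [DJ, Proposition 5.4] with ordinary reducibility candidates.

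## 3. Proof of Theorem A

Every partial computable function is computed by a register machine [M]. Such a machine has registers $1,\dots,m$, with $m\ge\max(k,1)$, and instructions numbered $0,\dots,L$, of three kinds:

- $\mathrm{INC}(j,\ell')$: increment register $j$ and go to $\ell'$.
- $\mathrm{DEC}(j,\ell',\ell'')$: if register $j$ is zero, go to $\ell'$. Otherwise decrement it and go to $\ell''$.
- $\mathrm{HALT}$: output register 1.

It starts at instruction 0, with the input in the first $k$ registers and zero in the others. Fix a machine for $f$ and put

$$E=\exists y\,(N(y)\wedge\top),\qquad Y=\top\Rightarrow E,\qquad X=\forall^Nz\,\forall^Nx_1\cdots\forall^Nx_m\,Y .$$

By (Comp), choose closed class terms $e,e'$ with $\bar e\equiv X$ and $a\,\epsilon_1e'\equiv Y$ for all $a$.

The transition function will be a scheme $\omega:X$. It receives an instruction number, the registers, and a proof of $\top$ from which $\omega$ itself can be recovered.

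All reductions in this section take place in the context $\{G\}$. Since $c_0$ is free in $G$, this context contains no closed proposition.

### 3.1 Computing with forced steps

Write $\lambda^Nx.\,v$ for $\Lambda x\,\lambda_{N(x)}v$. Call a scheme *plain* if it satisfies both of the following.

- **(P1)** Every binder of the form $\lambda_{N(a)}$ in it belongs to some $\lambda^Nx$.
- **(P2)** For every occurrence $\langle B\rangle$ in it, either $B=\top$, or $B=N(x)$ for a variable $x$, or some class variable free in $B$ is bound by a $\Lambda$ of the scheme.

The numerals are plain. By (P2), a plain scheme contains no $\langle B\rangle$ with $B$ closed and different from $\top$.

Let $v\{x:=n\}$ be obtained from $v$ by replacing each $\langle N(x)\rangle$ by $\rho_n$, and then $x$ by $n$. This operation preserves plainness. Define

$$\mathrm{case}(r,\,u,\,y.v)=r\ e'\ u\ (\lambda^Ny.\,\lambda_{y\epsilon_1e'}\,v).$$

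Suppose $r:N(a)$ and $u:Y$, and that $v:Y$ under the additional hypothesis $N(y)$. Then $u:0\,\epsilon_1e'$ and the last argument has type $\mathrm{St}(e')$, so the whole scheme has type $Y$.

**Lemma 1.** For plain $u,v$, the following reductions hold by forced head steps.

1. $(\lambda^Nx.\,v)\,[n]\twoheadrightarrow^*v\{x:=n\}$.
2. $\mathrm{case}(\rho_0,u,y.v)\twoheadrightarrow^*u$.
3. $\mathrm{case}(\rho_{n+1},u,y.v)\twoheadrightarrow^*v\{y:=n\}$.

*Proof.* (1) The first step gives $(\lambda_{N(n)}[n/x]v)\,\rho_n$. By (P2), the occurrences of $\langle N(n)\rangle$ in its body are exactly the former occurrences of $\langle N(x)\rangle$. By (P1), the body contains no $\lambda_{N(n)}$. So none of these occurrences is ambiguous.

(2), (3) Let $s=\lambda^Ny.\,\lambda_{y\epsilon_1e'}v$. After $d$ is instantiated by $e'$, the two leading binders of the numeral have the distinct closed types $0\,\epsilon_1e'$ and $\mathrm{St}(e')$. Neither $u$ nor $\rho_n$ contains a hypothesis of either type. So three forced steps give

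$$\rho_0\,e'\,u\,s\twoheadrightarrow^*u,\qquad \rho_{n+1}\,e'\,u\,s\twoheadrightarrow^*s\,[n]\,(\rho_n\,e'\,u\,s).$$

By (1), the last scheme reduces to $(\lambda_{n\epsilon_1e'}\,v\{y:=n\})\,(\rho_n\,e'\,u\,s)$. The body is plain, so it contains no $\langle n\,\epsilon_1e'\rangle$, and the next step discards the argument. ∎

### 3.2 Storing a scheme in a proof of ⊤

**Lemma 2.** For every closed plain $\omega:X$ there is a closed plain $w:\top$ such that, under every policy, $w\,e\,u\twoheadrightarrow^*\omega$ for all $u:X$.

*Proof.* Put $h=\lambda_{\bar e}\,\omega$, which has type $I(e)$. Define

$$K_1=\lambda_{I(c)}\lambda_{I(e)}\langle I(c)\rangle,\qquad K_2=\lambda_{I(e)}\lambda_{I(c)}\langle I(c)\rangle,$$

$$w=\Lambda c\,\big(K_1\,(K_2\,h\,\mathrm{id}_c)\,h\big).$$

Both $K_2\,h\,\mathrm{id}_c$ and the body of $w$ have type $I(c)$. Thus $w:\top$, and $w$ is closed and plain.

Substituting $e$ for $c$ turns $K_1$ and $K_2$ into the same scheme $P=\lambda_{I(e)}\lambda_{I(e)}\langle I(e)\rangle$. Hence

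$$w\,e\twoheadrightarrow P\,(P\,h\,\mathrm{id}_e)\,h .$$

A head redex $P\,v$ has one ambiguous occurrence. The policy's decision on it does not depend on $v$. Note also that $h$, being plain, contains no $\langle I(e)\rangle$.

*If the policy keeps the occurrence,* then

$$P\,(P\,h\,\mathrm{id}_e)\,h\twoheadrightarrow(\lambda_{I(e)}\langle I(e)\rangle)\,h\twoheadrightarrow h .$$

*If the policy replaces it,* then

$$P\,(P\,h\,\mathrm{id}_e)\,h\twoheadrightarrow\big(\lambda_{I(e)}(P\,h\,\mathrm{id}_e)\big)\,h .$$

The body has just one occurrence of $\langle I(e)\rangle$, inside $P$. So the next scheme is either $(\lambda_{I(e)}\lambda_{I(e)}h)\,h\,\mathrm{id}_e$ or $P\,h\,\mathrm{id}_e$. Both step to $(\lambda_{I(e)}h)\,\mathrm{id}_e$, the second by the assumption of this case. That scheme steps to $h$.

In all cases $w\,e\,u\twoheadrightarrow^*h\,u$. Finally $h\,u\twoheadrightarrow\omega$, because $\omega$ contains no $\langle\bar e\rangle$. ∎

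### 3.3 The transition function

For $r:N(a)$, define a scheme of type $E$ by

$$\mathrm{pack}(a,r)=\Lambda c\,\lambda_{G_c}\Big(\langle G_c\rangle\ a\ \big(\Lambda c'\,\lambda_H(\langle H\rangle\,r\,(\Lambda c''\,\mathrm{id}_{c''}))\big)\Big),$$

where $G_c=\forall y\,((N(y)\wedge\top)\Rightarrow\bar c)$ and $H=N(a)\Rightarrow\top\Rightarrow\epsilon_0(c')$. We also need a dummy scheme of type $X$:

$$u_0=\lambda^Nz.\,\lambda^Nx_1.\cdots\lambda^Nx_m.\,\lambda_\top\,\mathrm{pack}(0,\rho_0).$$

It is closed and plain, and contains no occurrence of $\langle\top\rangle$.

For a variable $x$, let $[x]$ denote the pair of arguments $x\ \langle N(x)\rangle$. Let $[x+1]$ denote the pair $S(x)\ \mathrm{succ}(x,\langle N(x)\rangle)$. The operation $\{x:=n\}$ turns these into exactly $[n]$ and $[n+1]$. For argument pairs $\pi_0,\dots,\pi_m$, put

$$\mathrm{goto}(\pi_0,\dots,\pi_m)=\lambda_\top\big(\langle\top\rangle\ e\ u_0\ \pi_0\cdots\pi_m\ \langle\top\rangle\big).$$

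Since $\langle\top\rangle\,e$ has type $I(e)\equiv X\Rightarrow X$, this scheme has type $Y$.

Translate instruction $\ell$ into a scheme $J_\ell:Y$ with hypotheses $N(x_1),\dots,N(x_m)$. In the first two lines below, the modified pair is in the position of register $j$.

$$\begin{aligned}
\mathrm{INC}(j,\ell'):\quad&\mathrm{goto}([\ell'],[x_1],\dots,[x_j+1],\dots,[x_m]),\\
\mathrm{DEC}(j,\ell',\ell''):\quad&\mathrm{case}\big(\langle N(x_j)\rangle,\ \mathrm{goto}([\ell'],[x_1],\dots,[x_m]),\ y.\,\mathrm{goto}([\ell''],[x_1],\dots,[y],\dots,[x_m])\big),\\
\mathrm{HALT}:\quad&\lambda_\top\,\mathrm{pack}(x_1,\langle N(x_1)\rangle).
\end{aligned}$$

With fresh variables $z_0,\dots,z_L$, define

$$D_L=J_L,\qquad D_i=\mathrm{case}(\langle N(z_i)\rangle,\ J_i,\ z_{i+1}.D_{i+1})\quad(i<L),$$

$$\omega=\lambda^Nz_0.\,\lambda^Nx_1.\cdots\lambda^Nx_m.\,D_0 .$$

Then $\omega$ is closed and has type $X$. All these schemes are plain. Indeed, binders of type $N(\cdot)$ were introduced only through $\lambda^N$. Every hypothesis other than $\langle\top\rangle$ and the $\langle N(x)\rangle$ comes from a numeral, a $\mathrm{succ}$ or a $\mathrm{pack}$, and mentions a class variable bound there.

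Take $w$ from Lemma 2. Represent the machine configuration $(\ell,\vec n)$ by

$$\mathcal C(\ell,\vec n)=\omega\,[\ell]\,[n_1]\cdots[n_m]\,w\ :\ E .$$

**Lemma 3.** The following hold under every policy.

1. If the machine moves from $(\ell,\vec n)$ to $(\ell',\vec n')$, then $\mathcal C(\ell,\vec n)\twoheadrightarrow^+\mathcal C(\ell',\vec n')$.
2. If instruction $\ell$ is HALT, then $\mathcal C(\ell,\vec n)\twoheadrightarrow^+\mathrm{pack}(n_1,\rho_{n_1})$.

*Proof.* Write $v^\circ$ for $v\{x_1:=n_1\}\cdots\{x_m:=n_m\}$. Lemma 1(1) gives

$$\mathcal C(\ell,\vec n)\twoheadrightarrow^+D_0^\circ\{z_0:=\ell\}\ w .$$

Applying Lemma 1(3) $\ell$ times leads to $D_\ell^\circ\{z_\ell:=0\}\,w$. If $\ell=L$, this is $J_\ell^\circ\,w$. Otherwise it reduces to $J_\ell^\circ\,w$ by Lemma 1(2).

For HALT, the next step discards $w$ and gives $\mathrm{pack}(n_1,\rho_{n_1})$.

For INC, $J_\ell^\circ$ equals $\mathrm{goto}([\ell'],[n_1'],\dots,[n_m'])$, where $(\ell',\vec n')$ is the next configuration. For DEC, it reduces to that scheme by Lemma 1(2) or 1(3). The only occurrences of $\langle\top\rangle$ in this goto are the two displayed in its definition. One forced step, followed by Lemma 2, gives

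$$\mathrm{goto}([\ell'],[n'_1],\dots,[n'_m])\,w\ \twoheadrightarrow\ w\,e\,u_0\,[\ell']\,[n_1']\cdots[n_m']\,w\ \twoheadrightarrow^*\ \mathcal C(\ell',\vec n').\qquad∎$$

To finish the proof of Theorem A, take

$$t=\lambda^Nx_1.\cdots\lambda^Nx_k.\ \omega\,[0]\,[x_1]\cdots[x_k]\,[0]\cdots[0]\,w .$$

This is a plain program, with $A=\top$ in (1). By Lemma 1(1), $\mathrm{run}(t,\vec p)$ reduces to $\mathcal C(0,\vec p,\vec 0)\,c_0\,\langle G\rangle$.

If the machine runs forever, Lemma 3 shows that the head reduction is infinite. If it halts with output $q$, the reduction reaches

$$\mathrm{pack}(q,\rho_q)\,c_0\,\langle G\rangle\twoheadrightarrow\big(\lambda_G(\langle G\rangle\,q\,u)\big)\,\langle G\rangle\twoheadrightarrow\langle G\rangle\,q\,u$$

for some $u$. The last step substitutes $\langle G\rangle$ for itself, so its outcome does not depend on the policy. ∎

## 4. Proof of Theorem B

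*Proof terms* are defined like schemes, but with named hypotheses $\alpha$, binders $\lambda\alpha^A$, and ordinary capture-avoiding β-reduction. Forgetting the names of a typed proof term $M$ gives a scheme $|M|$ of the same type. Every typed scheme arises this way, by binding each occurrence to its closest binder.

A head β-step $M\twoheadrightarrow M'$ gives a head step $|M|\twoheadrightarrow|M'|$. To see this, let the redex be $(\lambda\alpha^A.V)\,U$. An occurrence of $\langle A\rangle$ in $|V|$ that does not come from $\alpha$ comes from a variable of the context or a variable bound in $V$. It is therefore ambiguous, and we may choose to replace exactly the occurrences of $\alpha$.

### 4.1 The upper bound

**Lemma 4.** For every program $t$ there is a provably total function $g$ such that, for every $\vec p$, some head reduction of $\mathrm{run}(t,\vec p)$ has result $g(\vec p)$.

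*Proof.* Choose a closed typed proof term $M$ with $|M|=t$. Let $R_n$ be the proof term corresponding to $\rho_n$, and let $\gamma$ name the hypothesis $G$. Consider the algorithm that head-reduces

$$M\,p_1\,R_{p_1}\cdots p_k\,R_{p_k}\,c_0\,\gamma\tag{2}$$

until it has the form $\gamma\,a\,V$, and outputs the value of $a$. This term $a$ is closed, since $c_0$ cannot occur in a term of sort $\iota$. By the preceding paragraph and §2.2, it suffices to show that $Z_2$ proves that this algorithm always halts.

Type annotations do not affect β-reduction, so we drop them and work with untyped proof terms. Call a set $\mathcal S$ of these *saturated* if $U\twoheadrightarrow U'\in\mathcal S$ implies $U\in\mathcal S$. Saturated sets are closed under arbitrary intersections.

Interpret $\iota$ by $\mathbb N$, with the standard operations. Interpret $\kappa_n$ by the maps from $\mathbb N^n$ to saturated sets, and $\epsilon_n$ by application. For a valuation $\varphi$, put

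$$\begin{aligned}
[\![A\Rightarrow B]\!]_\varphi&=\{U: U\,V\in[\![B]\!]_\varphi\text{ for all }V\in[\![A]\!]_\varphi\},\\
[\![\forall x\,A]\!]_\varphi&=\{U: U\,a\in[\![A]\!]_{\varphi[x\mapsto s]}\text{ for all terms $a$ and values $s$ of the sort of }x\}.
\end{aligned}$$

These operations preserve saturation. Interpret $=$ and $\mathit{Null}$ by the right-hand sides of their rules. The predicate $N$ occurs only positively in the right-hand side of its rule, so we interpret it by the least fixed point of the corresponding monotone operator. Finally, interpret each comprehension symbol through its defining proposition. Congruent propositions then have equal interpretations.

The interpretation is *adequate*: if $\alpha_1:A_1,\dots,\alpha_n:A_n\vdash U:B$, then

$$(\theta U)[V_1/\alpha_1,\dots,V_n/\alpha_n]\in[\![B]\!]_\varphi$$

for every term substitution $\theta$, every valuation $\varphi$, and all $V_i\in[\![A_i]\!]_\varphi$. This follows by induction on the derivation. Introductions use saturation. Eliminations use the definitions and the identity $[\![[a/x]A]\!]_\varphi=[\![A]\!]_{\varphi[x\mapsto[\![a]\!]_\varphi]}$. Conversion does not change the interpretation.

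Apply adequacy to $R_0$, and to the proof term of $N(x)\vdash N(Sx)$ given by $\mathrm{succ}$. Induction on $n$ then gives $R_n\in[\![N]\!](n)$ for all $n$.

Interpret $c_0$ by the saturated set

$$\mathcal O=\{U: U\twoheadrightarrow^*\gamma\,a\,V\text{ for some }a,V\}.$$

Then $\gamma\in[\![G]\!]$ by definition. Adequacy for $M$ shows that (2) belongs to $\mathcal O$, so the algorithm halts.

It remains to see that this argument can be carried out in $Z_2$. Adequacy was used for only three fixed derivations, which do not depend on $\vec p$. Even with their conversions written out as rewrite steps, they involve only finitely many propositions and comprehension symbols. Code proof terms by numbers and class values by sets of numbers. For each of these finitely many propositions $B$, the statement $U\in[\![B]\!]_\varphi$ is then a second-order formula with the values of $\varphi$ as parameters. Comprehension supplies the values of the class terms. It also supplies the least fixed point, as the intersection of all pre-fixed points. The argument above is therefore a finite $Z_2$ proof, with $\vec p$ as free variables. ∎

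If $t$ satisfies (b) or (c), then $f=g$. So each of these conditions implies (a).

### 4.2 Removing all choices

Call a scheme *tagged* if each of its $\lambda$'s belongs to a block of one of the forms

$$\Lambda z\,\lambda_{z\epsilon_1C}\qquad\text{or}\qquad\Lambda d\,\lambda_{0\epsilon_1d}\,\lambda_{\mathrm{St}(d)} .$$

The numerals are tagged. Tagged schemes are closed under term substitution, and under replacing hypothesis occurrences by tagged schemes.

**Lemma 5.** For every program there is a tagged program of the same type. Every step in a head reduction of a run of a tagged program is forced.

*Proof.* Start from a closed proof term of the given type. For each bound hypothesis $\alpha^B$, choose a fresh number variable $z_\alpha$. By (Comp), choose a class term $C_B$ with $a\,\epsilon_1C_B\equiv B$ for all $a$. Translate

$$\alpha^\#=\langle z_\alpha\,\epsilon_1C_B\rangle,\qquad(\lambda\alpha^B.U)^\#=(\Lambda z_\alpha\,\lambda_{z_\alpha\epsilon_1C_B}\,U^\#)\ 0,$$

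and let $\#$ commute with the other constructors. By induction on the derivation, using conversion, the translation preserves types. The side conditions of $\forall$-introduction hold because $z_\alpha$ is fresh and $C_B$ has no free variables beyond those of $B$. The result is a tagged program, and its runs are tagged.

By induction on the number of steps, each head reduct of such a run has the form $h\,\xi_1\cdots\xi_n$, where each $\xi_i$ is a term or a tagged scheme. Moreover, $h$ is either tagged or one of

$$\lambda_{a\epsilon_1C}\,v,\qquad\lambda_{0\epsilon_1C}\,\lambda_{\mathrm{St}(C)}\,v,\qquad\lambda_{\mathrm{St}(C)}\,v\qquad(v\text{ tagged}).$$

A head $\lambda$-step can occur only in these last three cases. Let $B$ be the type of the contracted binder.

- We have $B\neq G$. Indeed, $G$ has the form $\forall y\,(B'\Rightarrow\text{atom})$, whereas $a\,\epsilon_1C$ and $\mathrm{St}(C)$ do not.
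- The type of each $\lambda$ in $v$ contains a variable bound within $v$, so it differs from $B$.
- The types $0\,\epsilon_1C$ and $\mathrm{St}(C)$ differ.

Hence no occurrence is ambiguous. ∎

Now assume (a), and let $A$ be a proposition witnessing it. Take a proof of (1) and substitute closed terms for any free term variables. Lemma 5 then gives a tagged program $t$ of type (1).

Suppose that $\mathrm{run}(t,\vec p)$ reduces in any way to $\langle G\rangle\,a\,u$ with $a\equiv q$. By subject reduction, $N(q)\wedge A(\vec p,q)$ is provable from $G$. Substitute for $c_0$ a class $C$ with $\bar C\equiv\top$. This makes $G$ provable and leaves $A(\vec p,q)$ unchanged. So $A(\vec p,q)$ is provable, and $q=f(\vec p)$.

By Lemma 4, some head reduction has a result. By Lemma 5, it is the only maximal head reduction. This proves (b), (c) and the last assertion of Theorem B. ∎

## 5. Proof of Theorem C

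### 5.1 A simply typed cycle

Let $o$ be an atom, $A=o\Rightarrow o$ and $B=o\Rightarrow A$. In the context $\{o\}$, define

$$\begin{aligned}
R&=\lambda_B\lambda_A(\langle B\rangle\,\langle o\rangle)&&:\ B\Rightarrow A\Rightarrow A,\\
s&=\lambda_A\big(R\,(\lambda_o\langle A\rangle)\,\langle A\rangle\big)&&:\ A\Rightarrow A,\\
u&=s\,(\lambda_o\langle o\rangle)&&:\ A .
\end{aligned}$$

Under either policy,

$$s\,u\ \to\ R\,(\lambda_ou)\,u\ \to\ \big(\lambda_A((\lambda_ou)\,\langle o\rangle)\big)\,u\ \to\ (\lambda_Au)\,u\ \to\ s\,u .$$

The first two steps are forced. The last two take place under $\lambda_A$, in the context $\{o,A\}$. When the type of the contracted binder belongs to the context, both policies discard the argument and leave the body unchanged.

Thus the third step turns $(\lambda_ou)\,\langle o\rangle$ into $u$. The fourth turns $u=s\,(\lambda_o\langle o\rangle)$ into the body of $s$, and so turns $\lambda_Au$ into $s$. The closed scheme $\lambda_o(s\,u)$ proves part 1.

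### 5.2 A scheme without a normal form

Let $c,d$ have sort $\kappa_0$, and put

$$Q=\forall c\,\forall d\,(I(c)\Rightarrow I(d)\Rightarrow I(c)),\qquad U=\forall c\,(Q\Rightarrow I(c)).$$

The proposition $U$ is closed and contains no comprehension symbol. In this subsection, let $e$ be its comprehension constant, so that $\bar e\equiv U$. Define three closed schemes, none of which contains a redex:

$$\begin{aligned}
K&=\Lambda c\,\Lambda d\,\lambda_{I(c)}\lambda_{I(d)}\langle I(c)\rangle&&:\ Q,\\
\delta&=\lambda_{\bar e}(\langle\bar e\rangle\,e\,K\,\langle\bar e\rangle)&&:\ I(e),\\
\zeta&=\Lambda c\,\lambda_Q(\langle Q\rangle\,c\,e\,\mathrm{id}_c\,\delta)&&:\ U .
\end{aligned}$$

Then $\zeta\,e\,K\,\zeta$ has type $U$. Under the minimal policy,

$$\begin{aligned}
\zeta\,e\,K\,\zeta&\twoheadrightarrow\big(\lambda_Q(\langle Q\rangle\,e\,e\,\mathrm{id}_e\,\delta)\big)\,K\,\zeta\\
&\twoheadrightarrow K\,e\,e\,\mathrm{id}_e\,\delta\,\zeta\\
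&\twoheadrightarrow\big(\Lambda d\,\lambda_{I(e)}\lambda_{I(d)}\langle I(e)\rangle\big)\,e\,\mathrm{id}_e\,\delta\,\zeta\\
&\twoheadrightarrow\big(\lambda_{I(e)}\lambda_{I(e)}\langle I(e)\rangle\big)\,\mathrm{id}_e\,\delta\,\zeta\\
&\twoheadrightarrow\big(\lambda_{I(e)}\langle I(e)\rangle\big)\,\delta\,\zeta\\
&\twoheadrightarrow\delta\,\zeta\\
&\twoheadrightarrow\zeta\,e\,K\,\zeta .
\end{aligned}$$

Each displayed scheme contains exactly one redex. This proves part 2. ∎

This cycle contradicts [DJ, Theorem 5.1 and Proposition 5.4]. The gap is in the axiom case of their Proposition 5.3. That case assumes that a substitution for a hypothesis $C\ne A$ leaves $\langle A\rangle$ untouched. However, an earlier term substitution may have made $C$ and $A$ equal, as the fourth step above does.

Their proof of Theorem 6.1 relies on this normalization claim. Theorem B restores that theorem, with the same types, without using the claim.

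## 6. Proof of Theorem D

**Part 1.** Extend untyped proof terms by a constant $\bullet$. Write $M\sqsubseteq M'$ if $M$ is obtained from $M'$ by replacing some proof subterms by $\bullet$. This relation is compatible with substitution, and each redex of $M$ corresponds to a redex of $M'$. So each β-step from $M$ is matched by one from $M'$, preserving $\sqsubseteq$. Writing $\nu(M)$ for the supremum of the lengths of β-reductions from $M$, we obtain

$$M\sqsubseteq M'\ \Longrightarrow\ \nu(M)\le\nu(M').\tag{3}$$

For $t$ well typed in $\Gamma$, define a proof term $t^\Gamma$ as follows. Replace every $\langle A\rangle$ with $A\in\Gamma$ by $\bullet$, and bind every other occurrence to its closest binder. The term $t^\Gamma$ is $\sqsubseteq$-below a typable proof term. So $\nu(t^\Gamma)$ is finite, by the hypothesis, König's lemma and (3).

*Claim.* If $t$ is $\Gamma$-separated and $t\twoheadrightarrow t'$ under the minimal policy, then $t'$ is $\Gamma$-separated and $\nu(t'^{\,\Gamma})<\nu(t^\Gamma)$.

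There are three cases for the head redex.

- **$(\lambda_Av)\,u$ with $A\in\Gamma$.** The contractum is $v$. The corresponding binder of $t^\Gamma$ binds nothing, so $t^\Gamma\to_\beta t'^{\,\Gamma}$. Occurrences whose types are outside $\Gamma$ keep their binders and the paths to them, so separation is preserved.

- **$(\lambda_Av)\,u$ with $A\notin\Gamma$.** The replaced occurrences are exactly those bound by this $\lambda_A$ in $t^\Gamma$. The argument $u$ lies under no binder of $t$. So each occurrence in $u$ whose type is outside $\Gamma$ has its closest binder inside $u$, and keeps that binder and the path to it in every copy of $u$. The other occurrences in $u$ are read as $\bullet$ wherever they are placed. Again separation is preserved and $t^\Gamma\to_\beta t'^{\,\Gamma}$.

- **$(\Lambda x\,v)\,a$, with $x$ not free in $\Gamma$.** Consider an occurrence $\langle B\rangle$ in $v$. If $[a/x]B\in\Gamma$, it is read as $\bullet$ after the step. Otherwise $B\notin\Gamma$. Apartness is preserved by substitution, so this occurrence keeps its closest binder, and the intervening types remain apart from its own. Thus $t'$ is separated, and $t^\Gamma\to_\beta M$ for some $M\sqsupseteq t'^{\,\Gamma}$. Apply (3).

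This proves the claim. We now argue by lexicographic induction on $\nu(t^\Gamma)$ and the size of $t$, for all $\Gamma$ simultaneously.

If $t$ has a head redex, apply the claim and subject reduction. Otherwise, by typing and non-confusion, $t$ has one of the forms $\lambda_Av$, $\Lambda x\,v$ or $\langle A\rangle\,\xi_1\cdots\xi_n$. Leftmost-outermost reduction then works on the component schemes from left to right and preserves this outer form.

In the first case, $v$ is $(\Gamma\cup\{A\})$-separated, and $v^{\Gamma\cup\{A\}}$ is $\sqsubseteq$-below the body of $t^\Gamma$. In the other two cases, each component $v$ is $\Gamma$-separated and $v^\Gamma$ is a subterm of $t^\Gamma$. So $\nu$ does not increase, the size decreases, and the induction hypothesis applies to every component.

**Part 2.** Take a proof term of the sequent and process its $\lambda$-abstractions, innermost first. Given $\lambda\alpha^A.M$, with $M$ already processed, choose a closed proposition $D$ with more connectives and quantifiers than $A$ and than every binder type in $M$. Put $T=D\Rightarrow D$ and $\tau=\lambda\beta^D.\beta$. Replace the abstraction by

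$$\lambda\alpha^A.\ \big(\lambda\alpha'^{\,T\Rightarrow A}.\ M[\alpha'\,\tau/\alpha]\big)\ (\lambda\beta'^{\,T}.\,\alpha),$$

which has the same type.

Term substitution does not change the number of connectives and quantifiers in a proposition. So two propositions for which this number differs are apart.

The only $\lambda$ between $\alpha$ and its binder now has type $T$, which is apart from $A$. The only $\lambda$'s between an occurrence of $\alpha'$ and its binder are those of $M$, whose types are apart from $T\Rightarrow A$. No $\lambda$ lies between $\beta$ and its binder. The paths from previously processed variables to their binders are unchanged.

At the end, every bound occurrence satisfies the separation condition, and every free occurrence has its type in $\Gamma$. Forgetting names gives a $\Gamma$-separated proof. ∎
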